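\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[sf,bf,medium]{titlesec}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\df}{\delta_{\mathrm{for}}}
\newcommand{\db}{\delta_{\mathrm{bac}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\conv}{conv}
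\DeclareMathOperator{\cone}{cone}

\title{\bfseries A short proof of the sharp global $L^2$ estimates\\
for quasi-homogeneous oscillatory integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang and Kim recently determined when an oscillatory integral operator with a quasi-homogeneous polynomial phase and no cutoff is bounded on $L^2$. They also found the size of its norm at high and low frequencies. Their proof uses dyadic blocks, Whitney-type boxes along the zero curves of the mixed Hessian, an operator van der Corput lemma and the Cotlar--Stein lemma.

We prove the full theorem without these tools. We cut the quadrant along the zero curves and make no further decomposition of the operator. On each piece, the scalar van der Corput estimate shows that the real part of the $TT^*$ kernel is controlled by the Hardy--Littlewood maximal operator. The outcome is a single two-sided formula for the norm, which contains the boundedness criterion and both sharp rates.
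\end{abstract}

\noindent\textbf{Keywords } Oscillatory integral operators $\cdot$ Newton polygons $\cdot$ maximal function

\medskip
\noindent\textbf{Mathematics Subject Classification } Primary 42B20 $\cdot$ 47G10

\section{Introduction}\label{sec:intro}

Let $P\in\R[x,y]$ and $\lambda>0$. This paper concerns the operator
\[
  T^\lambda f(x)=\mathbf 1_{(0,\infty)}(x)\int_0^\infty \ee^{\ii\lambda P(x,y)}f(y)\dd y,
  \qquad f\in\cS(\R),
\]
and the quantity
\[
  \|T^\lambda\|=\sup_{0\ne f\in\cS(\R)}\frac{\|T^\lambda f\|_2}{\|f\|_2}\in[0,+\infty].
\]
This quantity is unchanged if we add a function of one variable to $P$, so we normalize $P(x,0)=P(0,y)=0$. By duality, it is also unchanged if $x$ and $y$ are interchanged in $P$. We write $H=P_{xy}$ and assume $H\not\equiv0$. The corresponding operator on the whole line is a sum of four operators of this kind, one for each quadrant, and its norm is comparable to the largest of their norms.

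\subsection{The global problem}

If the kernel is localized to a small neighborhood of the origin, the decay of the norm as $\lambda\to\infty$ is given by the Newton polygon of $H$. This is the theorem of Phong and Stein \cite{PS97}. Without localization the norm may be infinite, and when it is finite it need not be comparable to a single power of $\lambda$. Kang and Kim \cite{KK26} settled the global problem for all \emph{quasi-homogeneous} phases, meaning that the exponents of the monomials of $P$ lie on a line of arbitrary direction. Our purpose is to give a short, self-contained proof of their theorem.

\subsection{Main results}

Let $P$ be quasi-homogeneous. After interchanging the variables if necessary, the exponents $(p_1,p_2)$ of $H$ lie on a line $p_1+\gamma p_2=r$ with $\gamma,r$ rational. Thus
\begin{equation}\label{eq:H}
  H(x,y)=x^rQ(yx^{-\gamma})\quad\text{for }x>0,\qquad\text{where } Q(v)=H(1,v).
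\end{equation}
Let $m=\deg Q$. Let $c_1<\dots<c_K$ be the positive roots of $Q$, with multiplicities $k_1,\dots,k_K$. We also put $c_0=0$ and let $k_0\ge0$ be the order of vanishing of $Q$ at $0$. (In the notation of \cite{KK26}, $k_0=N$ and $r=M+\gamma m$.)

\begin{definition}[Newton pairs and distances, \cite{KK26}]
For $0\le\ell\le K$, let $\Lambda_\ell$ be the set of exponents of $H(x,Y+c_\ell x^\gamma)$, expanded in powers of $x$ and $Y$. Put $\PP_0=\conv\Lambda_0$ and $\bv_0=(1,1)$. For $\ell\ge1$, put
\[
  \PP_\ell=\conv\bigl(\Lambda_\ell+\cone\{(-\gamma,1)\}\bigr),\qquad
  \bv_\ell=\begin{cases}(1-\gamma,2),&\gamma\ne0,\\ (1,1),&\gamma=0.\end{cases}
\]
The family $\fN(P)=\{(\PP_\ell,\bv_\ell):0\le\ell\le K\}$ is \emph{balanced} if none of the intervals
\[
  \Delta_\ell=\{\delta\ge0:\delta\bv_\ell\in\PP_\ell\}
\]
is empty. In that case we set $\df(P)=\max_\ell\inf\Delta_\ell$ and $\db(P)=\min_\ell\sup\Delta_\ell$.
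\end{definition}

\begin{main}[Kang--Kim \cite{KK26}]
Let $P$ be a quasi-homogeneous real polynomial with $P_{xy}\not\equiv0$.
\begin{itemize}
\item[\rm(A)] If $\fN(P)$ is balanced, then $T^\lambda$ has a bounded extension to $L^2(\R)$ for all $\lambda>0$, and
\[
  \|T^\lambda\|\approx
  \begin{cases}
    \lambda^{-\frac1{2(\df(P)+1)}},&\lambda\ge1,\\[0.5ex]
    \lambda^{-\frac1{2(\db(P)+1)}},&0<\lambda<1,
  \end{cases}
\]
with upper and lower constants that depend only on $P$.
\item[\rm(B)] If $\fN(P)$ is not balanced, then $\|T^\lambda\|=+\infty$ for all $\lambda>0$.
\end{itemize}
\end{main}

We deduce this from a formula that makes no distinction between the two cases. Define
\[
  \kappa_\ell=\begin{cases}k_\ell/2,&\text{if }\ell\ge1\text{ and }\gamma\ne0,\\ k_\ell,&\text{otherwise},\end{cases}
  \qquad\qquad \kappa=\max_{0\le\ell\le K}\kappa_\ell.
\]
Then $0\le\kappa\le m$, and we set
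\begin{equation}\label{eq:G}
  G(\mu)=\min_{\kappa\le\delta\le m}\mu^{-\frac1{\delta+1}}
  =\begin{cases}\mu^{-\frac1{m+1}},&0<\mu\le1,\\[0.5ex] \mu^{-\frac1{\kappa+1}},&\mu\ge1.\end{cases}
\end{equation}

\begin{theorem}\label{thm:formula}
For every $\lambda>0$,
\[
  \|T^\lambda\|^2\approx A(\lambda):=\sup_{t>0}\;t^{1+\gamma}\,G(\lambda t^{r+1+\gamma}).
\]
In particular, the two sides are finite or infinite together.
\end{theorem}

\begin{example}
The phase $P=x^2y^2-4xy$, a model case in \cite{KK26}, has $\gamma=-1$, $r=0$ and $Q(v)=4(v-1)$. Hence $m=1$, $\kappa=1/2$ and $A(\lambda)=G(\lambda)$, which gives $\|T^\lambda\|\approx\min\{\lambda^{-1/4},\lambda^{-1/3}\}$.
\end{example}

\subsection{Further related work}

\paragraph{Earlier proofs.}
Phong and Stein treated homogeneous phases in \cite{PS92,PS94}. When $\gamma>0$, the global problem reduces by scaling to their local theorem; see \cite[\S1.3]{KK26}. Greenblatt \cite{Gre04} gave a simpler proof of the local theorem, and Rychkov \cite{Ryc01} and Greenblatt \cite{Gre05} extended it to smooth phases. For $\gamma\le0$ the scaling reduction is not available, and the proof in \cite{KK26} is the only proof of the complete theorem known to us.

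\paragraph{Origin of the ingredients.}
The individual tools used below are not new. Estimating a $TT^*$ kernel by the scalar van der Corput lemma is classical; see Shi and Yan \cite[\S3]{SY16} for an instance with homogeneous phases and no cutoff. Horizontally convex regions are implicit in Carbery, Christ and Wright \cite{CCW99} and explicit in Phong, Stein and Sturm \cite{PSS01}. Bounding the derivatives of a polynomial by its size on an interval is a standard step in \cite{PS97}. The maximal function has been used to control $TT^*$ kernels of variable width in the operator van der Corput estimates for curved regions that go back to \cite{PS98,PSS01}; see Shi \cite[\S2]{Shi18}. There it is applied to smoothly localized pieces on which $|H|$ has a fixed size, and the pieces are summed afterwards. Our lower bound uses the Knapp-type test of \cite[\S4]{KK26}, and Lemma~\ref{lem:pairs} reorganizes the computations of \cite[\S2.2]{KK26}. What we add is the observation that the maximal function argument works on an entire region between two zero curves, with sharp cutoffs and without loss, so that no summation over scales is needed.

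\subsection*{Idea of the proof and organization}

\paragraph{Idea of the proof.}
Between two consecutive zero curves, $H$ has one sign on each horizontal segment. After scaling, the $TT^*$ kernel at the pair of points $x$ and $(1-\sigma)x$ is a scalar integral with phase $\mu\phi_\sigma(v)$, where
\[
  \mu=\lambda x^{r+1+\gamma},\qquad \phi_\sigma'(v)=\int_{1-\sigma}^1H(z,v)\dd z .
\]
This last integral has no cancellation. Near a zero curve of multiplicity $k$ we therefore have $|\phi'_\sigma|\gtrsim\sigma|v-c_\ell|^k$. If the curve is not horizontal, we also have $|\phi'_\sigma|\gtrsim\sigma^{k+1}$. The second inequality lowers $k$ to $k/2$, and it takes the place of the admissible boxes of \cite{KK26}. The resulting bound for the kernel decreases in $\sigma$ and has integral $O(G(\mu))$, which is what the maximal theorem requires.

When $\kappa=0$, the kernel contains a singularity of Hilbert transform type, produced by the edge $y=0$. That term is purely imaginary, so it disappears when we test against real functions. This takes the place of the Cotlar--Stein lemma.

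\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains four elementary lemmas. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:formula}, and Section~\ref{sec:dichotomy} derives the Main Theorem. From harmonic analysis we assume only the $L^2$ bound for the Hardy--Littlewood maximal operator and, for the phase $xy$, Plancherel's theorem.

\paragraph{Notation.}
The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ depend only on $P$. Since $P(x,y)=\int_0^x\int_0^yH$, the identity \eqref{eq:H} gives, for $t>0$,
\begin{equation}\label{eq:scaling}
  H(tx,t^\gamma y)=t^rH(x,y),\qquad P(tx,t^\gamma y)=t^{r+1+\gamma}P(x,y).
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry of the Newton pairs}

\begin{lemma}\label{lem:pairs}
Let $\Delta=\{\delta\in[\kappa,m]:(1+\gamma)\delta=r\}$. Then $\fN(P)$ is balanced if and only if $\Delta\ne\emptyset$, and in that case $\Delta=[\df(P),\db(P)]$.
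\end{lemma}

\begin{proof}
By \eqref{eq:H},
\[
  H(x,Y+c_\ell x^\gamma)=\sum_{j=k_\ell}^m\frac{Q^{(j)}(c_\ell)}{j!}\,x^{r-\gamma j}Y^j,
\]
and the first and last coefficients are nonzero. So $\PP_\ell$ is the part of the line $p_1+\gamma p_2=r$ on which $k_0\le p_2\le m$ if $\ell=0$, and on which $p_2\ge k_\ell$ if $\ell\ge1$. The point $\delta\bv_\ell$ lies on this line exactly when $(1+\gamma)\delta=r$. Its second coordinate is at least $k_\ell$ exactly when $\delta\ge\kappa_\ell$. Writing $Z=\{\delta\in\R:(1+\gamma)\delta=r\}$, we get
\[
  \Delta_0=Z\cap[\kappa_0,m],\qquad \Delta_\ell=Z\cap[\kappa_\ell,\infty)\quad(\ell\ge1),\qquad \Delta=\bigcap_\ell\Delta_\ell .
\]
The set $Z$ is empty, a point, or $\R$, and $\kappa\le m$. Hence the closed intervals $\Delta_\ell$ have a common point whenever each of them is nonempty. Their intersection is then $[\df(P),\db(P)]$ by definition.
\end{proof}

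\subsection{Sectors and Hessian bounds}\label{subsec:sectors}

Put $c_{K+1}=\infty$. Up to a null set, the quadrant is the disjoint union of the $K+1$ \emph{sectors}
\[
  \{(x,y):x>0,\ c_j<yx^{-\gamma}<c_{j+1}\},\qquad 0\le j\le K .
\]
Fix one of them and call it $\Omega$. It is invariant under $(x,y)\mapsto(tx,t^\gamma y)$ and contains no zero of $H$. Its vertical sections are intervals, and so are its horizontal sections, because $x\mapsto x^{-\gamma}$ is monotone. For $0<\sigma<1$, define the (possibly empty) interval $I_\sigma$ and the polynomial $\phi_\sigma$ by
\[
  I_\sigma=\{v:(1,v)\in\Omega\text{ and }(1-\sigma,v)\in\Omega\},\qquad
  \phi_\sigma(v)=P(1,v)-P(1-\sigma,v).
\]
Note that $\phi_\sigma(0)=0$ and $\deg\phi_\sigma\le m+1$.

Cut $[0,\infty)$ at the midpoints between consecutive points $c_0,\dots,c_K$. This gives closed intervals $J_0,\dots,J_K$ with $c_\ell\in J_\ell$. The function $|Q(v)|/|v-c_\ell|^{k_\ell}$ extends to a positive continuous function on $J_\ell$, and $|Q(v)|\approx v^m$ for large $v$. Therefore
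\begin{equation}\label{eq:Q}
  |Q(v)|\gtrsim|v-c_\ell|^p\qquad\text{for }v\in J_\ell\text{ and }k_\ell\le p\le m.
\end{equation}

\begin{lemma}\label{lem:hessian}
Let $0<\sigma<1$ and $v\in I_\sigma$.
\begin{itemize}
\item[\rm(a)] We have $|\phi_\sigma'(v)|\gtrsim\sigma|Q(v)|$.
\item[\rm(b)] If $\gamma\ne0$ and $v\in J_\ell$ with $\ell\ge1$, then also $|\phi_\sigma'(v)|\gtrsim\sigma^{k_\ell+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The segment $[1-\sigma,1]\times\{v\}$ lies in $\Omega$, so $H$ has constant sign on it. On polynomials of bounded degree, the $L^1(0,1)$ norm is equivalent to the sum of the absolute values of the derivatives at $0$. Applying this to $s\mapsto H(1-\sigma s,v)$ gives
\begin{equation}\label{eq:taylor}
  |\phi_\sigma'(v)|=\sigma\int_0^1|H(1-\sigma s,v)|\dd s\gtrsim\sum_{j\ge0}\sigma^{j+1}|\partial_x^jH(1,v)| .
\end{equation}
The term $j=0$ gives (a).

In (b) we have $c_\ell\gamma\ne0$, so $H(z,c_\ell)=z^rQ(c_\ell z^{-\gamma})$ vanishes at $z=1$ to order exactly $k_\ell$. Hence the continuous function $|Q(v)|+|\partial_x^{k_\ell}H(1,v)|$ has no zero on $J_\ell$. It tends to infinity with $v$, so it has a positive lower bound on $J_\ell$. The terms $j=0$ and $j=k_\ell$ in \eqref{eq:taylor} now give (b).
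\end{proof}

\subsection{Analytic lemmas}

Both of the following facts are standard; compare \cite[Chapters II and VIII]{St93}.

\begin{lemma}[van der Corput]\label{lem:vdc}
Let $\theta$ be a real polynomial of degree at most $n$. Suppose that $|\theta'(v)|\ge a|v-c|^p$ on a bounded interval $I$, where $a>0$, $c\in\R$ and $p\ge0$. Then
\[
  \Bigl|\int_I\ee^{\ii\theta(v)}\dd v\Bigr|\le C_n\,a^{-\frac1{p+1}}.
\]
\end{lemma}

\begin{proof}
Let $\rho=a^{-1/(p+1)}$. The set $|v-c|<\rho$ contributes at most $2\rho$. The rest of $I$ splits into at most $n+2$ intervals on which $\theta'$ is monotone and $|\theta'|\ge a\rho^p=1/\rho$. Integrating by parts on one of these intervals gives the bound $2\rho+\int|(1/\theta')'|\le3\rho$.
\end{proof}

Let $\cM g(x)=\sup_{h>0}h^{-1}\int_{x-h}^x|g|$. The Hardy--Littlewood maximal theorem states that $\|\cM g\|_2\le C\|g\|_2$.

\begin{lemma}\label{lem:max}
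If $F\ge0$ is nonincreasing on $(0,1)$ and $x>0$, then
\[
  \int_0^1F(\sigma)\,|g(x-\sigma x)|\dd\sigma\le\cM g(x)\int_0^1F(\sigma)\dd\sigma .
\]
\end{lemma}

\begin{proof}
For the indicator function of an interval $(0,b)$, this is the definition of $\cM$. The general case follows by writing $F=\int_0^\infty\mathbf 1_{\{F>s\}}\dd s$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We prove that $\|T^\lambda\|^2\lesssim A(\lambda)$. If $m=0$, then $H$ is a constant multiple of $x^r$ and $A(\lambda)=\lambda^{-1}\sup_{t>0}t^{-r}$. This is infinite unless $r=0$. When $r=0$, the phase is a multiple of $xy$ and the bound follows from Plancherel's theorem. For the rest of the section we assume $m\ge1$.

\subsection{The kernel estimate}

With $\Omega$, $I_\sigma$ and $\phi_\sigma$ as in Section~\ref{subsec:sectors}, let
\[
  W(\mu,\sigma)=\int_{I_\sigma}\cos\bigl(\mu\phi_\sigma(v)\bigr)\dd v\qquad(\mu>0,\ 0<\sigma<1).
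\]
If $I_\sigma$ is unbounded, this converges as an improper integral. Indeed, $|\phi_\sigma'|\gtrsim\sigma R^m$ on $[R,\infty)$ for large $R$, and Lemma~\ref{lem:vdc} with $p=0$ bounds the tails.

\begin{proposition}\label{prop:kernel}
For each $\mu>0$ there is a nonincreasing function $F_\mu$ on $(0,1)$ such that
\[
  |W(\mu,\sigma)|\le F_\mu(\sigma)\qquad\text{and}\qquad\int_0^1F_\mu(\sigma)\dd\sigma\lesssim G(\mu).
\]
\end{proposition}

\begin{proof}
Let $W_\ell$ be the part of the integral taken over $I_\sigma\cap J_\ell$. It suffices to find such a majorant for each $W_\ell$. Lemmas~\ref{lem:hessian} and~\ref{lem:vdc}, together with \eqref{eq:Q}, give
\begin{align}
  |W_\ell|&\lesssim(\mu\sigma)^{-\frac1{p+1}} &&\text{if }k_\ell\le p\le m,\label{eq:first}\\
  |W_\ell|&\lesssim(\mu\sigma^{k_\ell+1})^{-1} &&\text{if }\ell\ge1\text{ and }\gamma\ne0.\label{eq:second}
\end{align}
Both bounds decrease in $\sigma$. They also hold, uniformly, for the integral over any subinterval of $I_\sigma\cap J_\ell$.

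\medskip\noindent\emph{Case 1: $\mu\le1$.}
Use \eqref{eq:first} with $p=m$. Its integral over $0<\sigma<1$ is $\lesssim\mu^{-1/(m+1)}=G(\mu)$.

\medskip\noindent\emph{Case 2: $\mu>1$ and $\kappa>0$.}
If $k_\ell\le\kappa$, use \eqref{eq:first} with $p=\kappa$. Its integral is $\lesssim\mu^{-1/(\kappa+1)}=G(\mu)$.

If $k:=k_\ell>\kappa$, then $k_\ell\ne\kappa_\ell$, so $\ell\ge1$, $\gamma\ne0$ and $k/2=\kappa_\ell\le\kappa$. Use the smaller of \eqref{eq:second} and \eqref{eq:first} with $p=k$. The substitution $\sigma=\mu^{-1/(k+2)}s$ gives
\[
  \int_0^\infty\min\bigl\{(\mu\sigma)^{-\frac1{k+1}},(\mu\sigma^{k+1})^{-1}\bigr\}\dd\sigma
  =\mu^{-\frac2{k+2}}\int_0^\infty\min\bigl\{s^{-\frac1{k+1}},s^{-k-1}\bigr\}\dd s .
\]
The last integral is finite because $k\ge1$, and $\mu^{-2/(k+2)}=\mu^{-1/(\kappa_\ell+1)}\le G(\mu)$.

\medskip\noindent\emph{Case 3: $\mu>1$ and $\kappa=0$.}
Now $Q$ has no zero in $[0,\infty)$, so $I_\sigma=(0,\infty)$ and $W=W_0$. Put $q=\phi_\sigma'/\sigma$. Lemma~\ref{lem:hessian}(a) gives $|q(v)|\gtrsim(1+v)^m$. On the other hand, $q$ is the average of the polynomials $H(z,\cdot)$ over $z\in[1-\sigma,1]$. It therefore has degree at most $m$ and coefficients bounded uniformly in $\sigma$, so that $|q'|+|q''|\lesssim|q|$ on $[0,\infty)$. Consequently $w=q'/q^3$ satisfies
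\[
  |w(v)|+|w'(v)|\lesssim(1+v)^{-2m}.
\]
Let $\theta=\mu\phi_\sigma$, so that $\theta'=\mu\sigma q$. Two integrations by parts give
\[
  W=\int_0^\infty\frac{(\sin\theta)'}{\mu\sigma q}\dd v
   =\frac1{(\mu\sigma)^2}\int_0^\infty(1-\cos\theta)'\,w\dd v
   =-\frac1{(\mu\sigma)^2}\int_0^\infty(1-\cos\theta)\,w'\dd v .
\]
The boundary terms vanish at $0$ because $\theta(0)=0$, and at infinity because $1/q$ and $w$ tend to $0$. Combining this with \eqref{eq:first} for $p=m$, we obtain
\[
  |W|\lesssim\min\bigl\{(\mu\sigma)^{-\frac1{m+1}},(\mu\sigma)^{-2}\bigr\}.
\]
The right side decreases in $\sigma$, and its integral over $(0,\infty)$ is a constant multiple of $\mu^{-1}=G(\mu)$.
\end{proof}

\subsection{The operator estimate}

Let $S$ be the operator with kernel $\ee^{\ii\lambda P}\mathbf 1_\Omega$. Since $T^\lambda$ is the sum of $K+1$ such operators, it is enough by duality to show that
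\begin{equation}\label{eq:goal}
  \|S^*g\|_2^2\lesssim A(\lambda)\|g\|_2^2
\end{equation}
for continuous $g$ with compact support in $(0,\infty)$. Treating real and imaginary parts separately, we may assume that $g$ is real. For $R>0$, expanding the square and taking real parts gives
\[
  \int_0^R|S^*g|^2\dd y=\iint g(x)g(x')\int_0^R\cos\bigl(\lambda P(x,y)-\lambda P(x',y)\bigr)\mathbf 1_\Omega(x,y)\mathbf 1_\Omega(x',y)\dd y\dd x'\dd x .
\]
The integrand is symmetric in $x$ and $x'$, so we integrate over $x'<x$ and double the result. Substitute $x'=(1-\sigma)x$ and $y=x^\gamma v$, and write $\mu_x=\lambda x^{r+1+\gamma}$. By \eqref{eq:scaling}, the expression becomes
\[
  2\int_0^\infty x^{1+\gamma}g(x)\int_0^1g(x-\sigma x)\int_{I_\sigma\cap(0,Rx^{-\gamma})}\cos\bigl(\mu_x\phi_\sigma(v)\bigr)\dd v\dd\sigma\dd x .
\]
By \eqref{eq:first}, the innermost integral is $O((\mu_x\sigma)^{-1/(m+1)})$ uniformly in $R$. We may therefore let $R\to\infty$ by dominated convergence. Proposition~\ref{prop:kernel} and Lemma~\ref{lem:max} then give
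\begin{align*}
  \|S^*g\|_2^2&=2\int_0^\infty x^{1+\gamma}g(x)\int_0^1W(\mu_x,\sigma)\,g(x-\sigma x)\dd\sigma\dd x\\
  &\lesssim\int_0^\infty x^{1+\gamma}G(\mu_x)\,|g(x)|\,\cM g(x)\dd x
  \;\le\; A(\lambda)\,\|g\|_2\,\|\cM g\|_2 .
\end{align*}
The maximal theorem now yields \eqref{eq:goal}.

\section{Lower bounds}\label{sec:lower}

We prove that $\|T^\lambda\|^2\gtrsim A(\lambda)$. Here $m=0$ is allowed.

\begin{lemma}[Knapp-type test]\label{lem:knapp}
Let $B=I\times J\subset(0,\infty)\times[0,\infty)$ be a compact rectangle with $\lambda\iint_B|H|\le n$, where $n$ is a positive integer. Then $\|T^\lambda\|^2\ge|B|/(4n)$.
\end{lemma}

\begin{proof}
Cutting $B$ into $n$ congruent strips and keeping one on which the integral is smallest, we may assume $n=1$. Fix $(x_0,y_0)\in B$ and put
\[
  E(x,y)=P(x,y)-P(x_0,y)-P(x,y_0)+P(x_0,y_0)=\int_{x_0}^x\int_{y_0}^yH .
\]
Then $|\lambda E|\le1$ on $B$. For $f(y)=\ee^{-\ii\lambda P(x_0,y)}\mathbf 1_J(y)$ and $x\in I$, we get
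\[
  |T^\lambda f(x)|=\Bigl|\int_J\ee^{\ii\lambda E(x,y)}\dd y\Bigr|\ge|J|\cos1\ge\frac{|J|}2 .
\]
Thus $\|T^\lambda f\|_{L^2(I)}^2\ge\frac14|B|\,\|f\|_2^2$. To pass to Schwartz functions, approximate $f$ in $L^2$ by smooth functions supported in $J$; their images converge to $T^\lambda f$ uniformly.
\end{proof}

Fix $t>0$, and let $\mu=\lambda t^{r+1+\gamma}$ and $h=G(\mu)$. We claim that there is a rectangle $B$ with
\begin{equation}\label{eq:box}
  |B|=h\qquad\text{and}\qquad\mu\iint_B|H|\lesssim1 .
\end{equation}

If $\mu\le1$, then $h\ge1$ and $\mu h^{m+1}=1$. Take $B=[1,2]\times[0,h]$, on which $|H|\lesssim h^m$.

If $\mu>1$, then $h<1$ and $\mu h^{\kappa+1}=1$. Choose $\ell$ with $\kappa_\ell=\kappa$, and take
\[
  B=\begin{cases}
    [1,1+\sqrt h\,]\times[c_\ell,c_\ell+\sqrt h\,],&\text{if }\ell\ge1\text{ and }\gamma\ne0,\\[0.5ex]
    [1,2]\times[c_\ell,c_\ell+h],&\text{otherwise}.
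  \end{cases}
\]
On $B$, the quantity $|y-c_\ell x^\gamma|$ is $\lesssim\sqrt h$ in the first case and at most $h$ in the second. In both cases \eqref{eq:H} gives $|H|\lesssim|y-c_\ell x^\gamma|^{k_\ell}\lesssim h^\kappa$. This proves \eqref{eq:box}.

Let $B_t$ be the image of $B$ under $(x,y)\mapsto(tx,t^\gamma y)$. Then $|B_t|=t^{1+\gamma}h$, and \eqref{eq:scaling} gives $\lambda\iint_{B_t}|H|=\mu\iint_B|H|\lesssim1$. By Lemma~\ref{lem:knapp},
\[
  \|T^\lambda\|^2\gtrsim t^{1+\gamma}G(\lambda t^{r+1+\gamma}).
\]
Taking the supremum over $t$ completes the proof of Theorem~\ref{thm:formula}.

\section{Balanced and unbalanced Newton pairs}\label{sec:dichotomy}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{thm:formula}, it remains to evaluate $A(\lambda)$. From \eqref{eq:G},
\begin{equation}\label{eq:minimax}
  A(\lambda)=\sup_{t>0}\ \min_{\kappa\le\delta\le m}\ \lambda^{-\frac1{\delta+1}}\;t^{\frac{(1+\gamma)\delta-r}{\delta+1}} .
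\end{equation}
The set $\Delta$ of Lemma~\ref{lem:pairs} consists of those $\delta\in[\kappa,m]$ for which the exponent of $t$ vanishes.

Suppose that $\fN(P)$ is unbalanced, so that $\Delta=\emptyset$. On $[\kappa,m]$ the exponent of $t$ then has one sign and is bounded away from zero. Letting $t\to\infty$ or $t\to0$ shows that $A(\lambda)=+\infty$. This proves (B).

Suppose that $\fN(P)$ is balanced, so that $\Delta=[\df(P),\db(P)]$. Restricting the minimum in \eqref{eq:minimax} to $\Delta$ gives
\[
  A(\lambda)\le\min_{\delta\in\Delta}\lambda^{-\frac1{\delta+1}}
  =\begin{cases}\lambda^{-\frac1{\df(P)+1}},&\lambda\ge1,\\[0.5ex] \lambda^{-\frac1{\db(P)+1}},&0<\lambda<1.\end{cases}
\]
We check that equality holds. If $\gamma=-1$, then $r=0$ and $\Delta=[\kappa,m]$, so the restriction changes nothing. If $\gamma\ne-1$, then $\Delta$ is a single point $d$, and $r+1+\gamma=(1+\gamma)(d+1)\ne0$. Choosing $t$ with $\lambda t^{r+1+\gamma}=1$ gives $A(\lambda)\ge t^{1+\gamma}G(1)=\lambda^{-1/(d+1)}$. This proves (A).
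\end{proof}

\section{Concluding remarks}

The lower bound in Theorem~\ref{thm:formula} was obtained from rectangles alone. The proof therefore also shows that, for quasi-homogeneous $P$,
\[
  \|T^\lambda\|^2\approx\sup\Bigl\{|B|:\ \lambda\iint_B|P_{xy}|\le1\Bigr\},
\]
where $B$ ranges over the axis-parallel rectangles in the quadrant. This statement makes sense for every polynomial phase, and one may ask whether it remains true in that generality. The inequality \eqref{eq:taylor} holds for any polynomial on any horizontal segment where it keeps its sign, but our estimate of $\int_0^1F_\mu$ relies on quasi-homogeneity. We do not address the general case, for which Kang and Kim have announced a classification in \cite[\S6]{KK26}.

\end{document}
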